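\documentclass[aps,pre,preprint,a4paper]{revtex4-1}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Hamiltonian mechanics of Keller-Maslov waves to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Burby and Qin showed that a scalar semiclassical wave, described by a Lagrangian submanifold carrying a density and a phase, obeys Hamilton's equations at leading order in the semiclassical parameter $\epsilon$. We prove that this remains true to all orders in $\epsilon$, and for Hermitian systems with a dispersion branch of any constant multiplicity. The symplectic form needs no higher-order corrections, and the Hamiltonian is a series of local functionals that are smooth at caustics. The main step is to construct a Madelung transform that is valid through caustics, is symplectic modulo $O(\epsilon^\infty)$, and serves all Hamiltonians at once. For scalar waves on $\mathbb{R}^n$ we compute the second-order Hamiltonian, which is a nonsingular substitute for the Bohm potential energy. We also show that no such transform makes the series terminate, or converge, for all Schr\"odinger operators.
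\end{abstract}

\maketitle

\section{Introduction}

Short-wavelength solutions of a linear equation
\begin{align}\label{wave}
\mathfrak{D}\psi=0,
\end{align}
with $\mathfrak{D}$ Hermitian, have two familiar Hamiltonian descriptions. The first is Madelung's \cite{Madelung}. One writes $\psi=\sqrt{\mu}\exp(iS/\epsilon)$ and treats $S$ and $\mu$ as conjugate variables. This is exact for the Schr\"odinger equation, but the Bohm potential, which is nominally of order $\epsilon^2$, ceases to be small at a caustic. The second is due to Burby and Qin \cite{BQ}. It applies to the waves of Keller and Maslov \cite{Keller,MF} (KMWs), in which the graph of $dS$ is replaced by an arbitrary Lagrangian submanifold of the ray phase space. Caustics then play no special role. However, that description is limited to scalar waves and to the leading order in $\epsilon$.

In this article we remove both limitations. We allow $\mathfrak{D}$ to be a matrix operator on a spacetime $Q\times\mathbb{R}$, and we consider a dispersion branch of constant multiplicity on which the frequency derivative of the symbol is nondegenerate. For scalar waves this is the hypothesis of Ref.\,\cite{BQ}. Our main result, Theorem \ref{main}, says that KMWs on such a branch with positive wave action, which solve Eq.\,(\ref{wave}) modulo $O(\epsilon^\infty)$, correspond one-to-one to the trajectories of a Hamiltonian system. For scalar waves its symplectic form is that of Ref.\,\cite{BQ}, written in terms of the wave action density. All higher-order effects reside in the Hamiltonian, which is a power series of local functionals. The reason is kinematic. There is a change of variables from geometric data to wave fields that preserves the canonical one-form to all orders and does not depend on the Hamiltonian (Theorem \ref{madelung}).

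Several earlier works come close to these statements. The symplectic form on weighted Lagrangian submanifolds goes back to Weinstein \cite{Weinstein}, and Haller and Vizman \cite{HV} extended it to weighted isotropic submanifolds of contact manifolds. Paoletti \cite{Paoletti} recovered Weinstein's form as the leading term of the Fubini-Study form on Lagrangian states in K\"ahler quantization. The ordinary Madelung transform is known to be symplectic \cite{Renesse,KMM}, and Khesin and Modin \cite{KM} have recently treated wave functions with zeros. These results on the Madelung transform use a single-valued velocity field on $Q$, as does the all-orders variational WKB theory of Ref.\,\cite{BR}. Polarized waves have a hydrodynamic description going back to Takabayasi \cite{Takabayasi}, and a variational theory that includes the first polarization correction \cite{RD}. The reduction of a system to one branch is classical \cite{LF,WL,EW}. We know of no earlier all-orders Hamiltonian description in terms of Lagrangian submanifolds that holds at caustics, even for the scalar Schr\"odinger equation.

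Section \ref{space} describes the phase space and fixes the meaning of ``to all orders.'' Section \ref{transform} constructs the transform. Section \ref{dynamics} derives the variational principle and Hamilton's equations. Section \ref{corrections} computes the second-order Hamiltonian and shows that the series can diverge. Section \ref{discussion} discusses the results and their limits.

\section{What is the phase space for a polarized Keller-Maslov wave?\label{space}}

We begin with conventions. An $\epsilon$-dependent smooth object is \emph{bounded} if it and each of its derivatives are bounded on compact sets, uniformly for small $\epsilon$. It is $O(\epsilon^j)$ if it is $\epsilon^j$ times a bounded object. Continuity in $\epsilon$ is not required. Equalities are understood modulo $O(\epsilon^\infty)$.

Let $n=\dim Q$, let $X\subset T^*Q$ be open and connected, and let $\vartheta=p\cdot dq$. By an \emph{operator on $X$} we mean a semiclassical pseudodifferential operator, acting on vector-valued half-densities on $Q$, whose symbol is a power series in $\epsilon$. Operators whose symbols agree on $X$ are identified. We give $\mathbb{C}^k$ a nondegenerate Hermitian form $(\cdot,\cdot)$, antilinear in the first slot, and a star denotes the corresponding adjoint. The form may be indefinite, so that waves of positive and negative energy can share a branch.

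The polarization is specified by an operator $\Pi=\Pi^*=\Pi^2$ on $X$. Its principal symbol $\pi$ projects onto a vector bundle $\mathcal{V}\rightarrow X$ of some rank $r$, on which the form is nondegenerate. Scalar waves correspond to $k=1$ and $\Pi=1$.

Let $\mathcal{G}$ be the bundle of Lagrangian planes over $X$, and let $\mathbb{M}$ be the flat Keller-Maslov line bundle over $\mathcal{G}$. We extend $\mathbb{M}$ to the $n$-planes near $\mathcal{G}$. Fix an $n$-manifold $\mathcal{L}$. A set of \emph{potentials} is a triple $(\iota,u,\mu)$. Here $\iota:\mathcal{L}\rightarrow X$ is an embedding with tangent planes near $\mathcal{G}$, $u$ is a section of $\mathcal{V}\otimes\mathbb{M}$ along $\iota$ with $(u,u)=1$, and $\mu$ is a positive density on $\mathcal{L}$. We require
\begin{align}\label{constraint}
(\iota,u)^*\alpha=0,\qquad\text{where}\quad\alpha=\epsilon\Imm(u,du)-\vartheta .
\end{align}
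The phase space $\mathcal{P}$ consists of potentials modulo relabelings of $\mathcal{L}$. By Eq.\,(\ref{constraint}), the one-form
\begin{align}\label{theta}
\theta(\delta Z)=\int_{\mathcal{L}}\alpha(\delta\iota,\delta u)\,\mu
\end{align}
descends to $\mathcal{P}$. If $\mathcal{L}$ is not compact, variations have compact support, and integrals over $\mathcal{L}$ are used only through their variations.

For scalar waves, $u=\exp(i\phi/\epsilon)$ locally. Equation (\ref{constraint}) then says that $\iota$ is Lagrangian and satisfies the corrected Bohr-Sommerfeld condition, with $d\phi=\iota^*\vartheta$. This is the phase space of Ref.\,\cite{BQ}, except that $\phi$ is retained modulo $2\pi\epsilon$ instead of $\pi\epsilon/2$. In general, Berry curvature makes $\iota$ Lagrangian only up to $O(\epsilon)$. Apart from the twist by $\mathbb{M}$, $\mathcal{P}$ is a space of weighted isotropic submanifolds for the contact form $\alpha$, of the kind studied in Ref.\,\cite{HV}.

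A \emph{state} is a family $Z=(\iota,u,\mu)$ of potentials with the following regularity. There is an $\epsilon$-independent Lagrangian embedding $\iota_0$ with $\iota=\iota_0+O(\epsilon)$, and both $\log\mu$ and $e^{-i\phi/\epsilon}u$ are bounded, where $\phi$ is an $\epsilon$-independent local primitive of $\iota_0^*\vartheta$. We say that $Z$ lies over $\Lambda=\iota_0(\mathcal{L})$. In keeping with our convention, states are taken modulo $O(\epsilon^\infty)$, and Eq.\,(\ref{constraint}) is imposed to the same accuracy. In a curve of states, $\iota_0$ and $\phi$ may depend smoothly on the parameter, and the bounds include parameter derivatives.

We next recall the wave fields that states will represent. A \emph{chart} $c$ consists of an open set $O_c\subset X$, coordinates on $Q$, a linear canonical change $(q,p)\mapsto(x,\xi)$, and a frame $f:O_c\rightarrow\operatorname{Hom}(\mathbb{C}^r,\mathbb{C}^k)$ with $f^*f=1$ and $ff^*=\pi$. Here $\mathbb{C}^r$ carries a constant form of the same signature as $\mathcal{V}$. Set
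\begin{align}
W=\tfrac12(q\cdot p-x\cdot\xi),\qquad A=-if^*df,
\end{align}
so that $\vartheta=\xi\cdot dx+dW$ and $A=A^*$. With $g=\Pi\Op(f)$, the operator $\hat f=g(g^*g)^{-1/2}$ satisfies $\hat f^*\hat f=1$. It also satisfies $\hat f\hat f^*=\Pi$, because the difference is an idempotent of order $\epsilon$. Let $T_c$ be $\hat f^*$ followed by a metaplectic operator that quantizes the linear change of coordinates. Then $T_cT_c^*=1$ and $T_c^*T_c=\Pi$ on $O_c$.

The planes over $O_c$ on which $dx$ is invertible form an open set $\mathcal{G}_c$, and these sets cover $\mathcal{G}$. Where its tangent planes lie in $\mathcal{G}_c$, $\Lambda$ is locally a graph $\xi=dS(x)$. A \emph{wave on $\Lambda$} is a microlocal Lagrangian distribution $\psi=\Pi\psi$ which, in each such chart, has the eikonal form
\begin{align}
w=T_c\psi=a\,e^{iS/\epsilon}
\end{align}
with $a$ bounded. The wave is \emph{positive} if $(a,a)$ is locally bounded below by a positive constant. We will use three standard consequences of the method of stationary phase \cite{MF,Duistermaat,Zworski}; see also Ref.\,\cite{VuNgoc}. The expansions are uniform in smooth parameters and can be differentiated with respect to them.

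(A) On the overlap of two charts, $T_{c'}T_c^*(ae^{iS/\epsilon})=a'e^{iS'/\epsilon}$, where $S'+W'=S+W$ on $\Lambda$ and $a'(x')\sim\sum_j\epsilon^j(L_ja)(x)$ at corresponding points. Each $L_j$ is a linear differential operator whose coefficients are smooth functions of $x$ and a finite jet of $dS$. Moreover,
\begin{align}\label{leading}
L_0a=\sigma_{c'c}\,|\det(\partial x/\partial x')|^{1/2}\,f'^*f\,a .
\end{align}
The $\sigma_{c'c}$ are locally constant phases on $\mathcal{G}_c\cap\mathcal{G}_{c'}$. They are the transition functions of $\mathbb{M}$.

(B) Operators act on eikonal waves by expansions of the same kind. If the Weyl symbol is $E+\epsilon h+O(\epsilon^2)$ with $E$ scalar, and $v=E_\xi(x,dS)$, the amplitude $a$ is sent to
\begin{align}\label{action}
E(x,dS)\,a+\epsilon\left(h-iv\cdot\partial-\tfrac{i}{2}\dv v\right)a+O(\epsilon^2).
\end{align}

(C) Two waves on $\Lambda$, one of compact support, have a pairing $\langle\psi,\psi'\rangle$. When the support lies in a chart it equals $\int(w,w')\,dx$. For compact $\mathcal{L}$, waves are represented by actual half-densities on $Q$, and the pairing is $\int_Q(\psi,\psi')$.

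It remains to say which changes of variables we allow. A \emph{local expression} is a series $F=\sum_{j\geq0}\epsilon^jF_j$ in which each $F_j$ is a smooth function of $x$ and finite jets of $dS$ and $a$. The $F_j$ are defined whenever $(a,a)>0$ and the tangent plane to the graph of $dS$ is in the chart domain. Local expressions are evaluated by asymptotic summation. A \emph{local map} has the form $ae^{iS/\epsilon}\mapsto F(S,a)e^{iS/\epsilon}$, where $F$ is a local expression with
\begin{align}\label{covariance}
F(S,\lambda a)=\lambda F(S,a),\qquad F(S+\epsilon\chi,e^{-i\chi}a)=e^{-i\chi}F(S,a)
\end{align}
for constants $\lambda>0$ and bounded real functions $\chi$. The second condition says that the result depends only on $w$.

We write $F=\id+O(\epsilon)$ if $F_0=a$. Such maps form a group, since they can be inverted order by order and the inverse inherits Eq.\,(\ref{covariance}). By (A), locality does not depend on the chart, so we may speak of local maps defined on all positive waves. Differentiating Eq.\,(\ref{covariance}) in $\chi$ shows that the differential of a local map depends only on
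\begin{align}\label{fixedS}
\delta w=(\delta a+i\epsilon^{-1}a\,\delta S)\,e^{iS/\epsilon}.
\end{align}
Since $\epsilon\,\delta w$ is also produced by a variation with $\delta S=0$, \emph{identities between one-forms need only be checked at fixed $S$}.

The following theorem shows that states can be charted by the same objects as waves.

\begin{thm}\label{polar}
In a chart $c$, label $\mathcal{L}$ by $x$, so that $\iota(x)=(x,\xi(x))$. The formulas
\begin{align}\label{polarform}
u=e^{iW(\iota)/\epsilon}f(\iota)\,\frac{w}{(w,w)^{1/2}},\qquad\mu=(w,w)\,|dx|
\end{align}
define a bijection $\Gamma_c:Z\mapsto w$ from states to positive eikonal waves. The function $\xi$ is a local expression that depends only on $w$ and is unchanged when $w$ is multiplied by a positive constant. The one-form is
\begin{align}\label{thetachart}
\theta=\int\Big[\epsilon\Imm(w,\delta w)+\epsilon\,(a,A_{\xi_l}a)\,\delta\xi_l\Big]dx .
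\end{align}
The transition $\Gamma_{c'}\Gamma_c^{-1}$ sends $ae^{iS/\epsilon}$ to $a'e^{iS'/\epsilon}$, where $S'$ is as in (A) and $a'$ is a local expression with leading term (\ref{leading}).
\end{thm}
\begin{proof}
A state clearly determines a positive eikonal wave $w$. Put $y=a/(a,a)^{1/2}$. Equation (\ref{constraint}) becomes
\begin{align}\label{xi}
\xi_j=\partial_jS+\epsilon\Imm(y,\partial_jy)+\epsilon\,\big(y,(A_{x_j}+A_{\xi_l}\partial_j\xi_l)\,y\big),
\end{align}
with $A$ evaluated at $(x,\xi)$. Iteration solves this equation for $\xi$ by a local expression. The solution is unique among bounded families near $dS$, because a difference of order $\epsilon^j$ is automatically of order $\epsilon^{j+1}$. The equation involves $w$ only through $ye^{iS/\epsilon}$, which gives the stated invariances. Substituting Eq.\,(\ref{polarform}) in Eq.\,(\ref{theta}), with $\delta x=0$, gives Eq.\,(\ref{thetachart}).

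Equating the expressions for $u$ and $\mu$ in two charts gives
\begin{align}
a'(x'(\iota))=\sigma_{c'c}\,|\det(\partial x/\partial x')|^{1/2}\,(f'^*f)(\iota)\,e^{iG(\iota)/\epsilon}\,a(x).
\end{align}
The Jacobian is taken along $\iota$, and $G=S\circ x+W-S'\circ x'-W'$ is a function on a neighborhood of $\Lambda$ in $X$. It vanishes on $\Lambda$. So does its full differential,
\begin{align}
dG=(dS-\xi\cdot dx)-(dS'-\xi'\cdot dx').
\end{align}
Since $\iota$ is within $O(\epsilon)$ of $\Lambda$, we have $G(\iota)=O(\epsilon^2)$. Taylor expansion about $\Lambda$ proves the last claim.
\end{proof}

\section{A Madelung transform through caustics\label{transform}}

Waves carry the canonical one-form
\begin{align}
\Theta(\delta\psi)=\epsilon\Imm\langle\psi,\delta\psi\rangle .
\end{align}
In a single chart with $A=0$, the map $T_c^*\Gamma_c$ is the usual Madelung transform, and it pulls $\Theta$ back to $\theta$. The maps belonging to different charts agree only at leading order. We will average them and then repair the damage that averaging does to the one-form.

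By a \emph{Madelung transform} for $\Pi$ we mean a rule $\Psi$ that sends each state over each $\Lambda$ to a wave on $\Lambda$, and has two properties.
\begin{enumerate}
\item[(i)] In every chart, $T_c\Psi\Gamma_c^{-1}$ is a local map of the form $\id+O(\epsilon)$.
\item[(ii)] $\Psi^*\Theta=\theta$.
\end{enumerate}
Property (i) makes $\Psi$ a bijection from states to positive waves. Together with Eq.\,(\ref{polarform}), it also says that $\Psi$ reduces to Maslov's canonical operator at leading order.

\begin{thm}\label{madelung}
Every projector $\Pi$ has a Madelung transform.
\end{thm}
\begin{proof}
\emph{Step 1: a map with property (i).} Choose a locally finite partition of unity $\{\chi_c\}$ on $\mathcal{G}$, with $\chi_c$ compactly supported in $\mathcal{G}_c$. For a positive eikonal wave $w$, set
\begin{align}
\nu_j=\epsilon\,\frac{\Imm(w,\partial_jw)}{(w,w)}=\partial_jS+O(\epsilon).
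\end{align}
Let $\chi_c[w]$ be the value of $\chi_c$ on the Lagrangian plane at $(x,\nu)$ with slope $\frac12(\partial_i\nu_j+\partial_j\nu_i)$. Taylor expansion shows that $w\mapsto\chi_c[w]w$ is a local map with leading term $\chi_c(T\Lambda)a$. All of its coefficients vanish where $T\Lambda$ is outside the support of $\chi_c$. Extending each term by zero, define
\begin{align}
\Psi_0(Z)=\sum_cT_c^*\big(\chi_c[\Gamma_cZ]\,\Gamma_cZ\big).
\end{align}
By (A) and Theorem \ref{polar}, the term with index $c$ is a local map with leading term $\chi_c(T\Lambda)a$ in every other chart as well. Hence $\Psi_0$ satisfies (i).

\emph{Step 2: the defect.} Let $\Psi$ be any map satisfying (i), and put $\beta=(\Psi^{-1})^*\theta$. We claim that there is a unique local map $N=\id+O(\epsilon)$ with
\begin{align}\label{defN}
\beta(\delta\psi)=\epsilon\Imm\langle N(\psi),\delta\psi\rangle ,
\end{align}
and that $\Imm(N(w),w)$ is, in each chart, the total divergence of a local expression.

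Work in a chart at fixed $S$. Equation (\ref{xi}) gives $\delta\xi=O(\epsilon)$. The integrand of Eq.\,(\ref{thetachart}), expressed through $\Psi^{-1}$, therefore has the form
\begin{align}
b(\delta a)=\epsilon\Imm(a,\delta a)+O(\epsilon^2).
\end{align}
Each coefficient of $b$ is a real-linear differential operator acting on $\delta a$. Integration by parts gives the pointwise identity
\begin{align}\label{parts}
b(\delta a)=\epsilon\Imm(\tilde a,\delta a)+\epsilon\dv J(\delta a),
\end{align}
where $\tilde a=a+O(\epsilon)$ is a local expression and $J$ is linear in $\delta a$ with local coefficients. Set $N(w)=\tilde ae^{iS/\epsilon}$. This gives Eq.\,(\ref{defN}) at fixed $S$, and hence in general by Eq.\,(\ref{fixedS}).

The pairing is nondegenerate, so $\beta$ determines $N(w)$. Thus $N(w)$ depends only on $w$ and is independent of the chart. It is homogeneous of degree one in $w$, because $\theta$ is linear in $\mu$. Finally, take $\delta a=a$ in Eq.\,(\ref{parts}). By homogeneity of $\Psi$, this variation changes $\mu$ and leaves $\iota$ and $u$ fixed. Therefore $b(a)=0$, and $\Imm(\tilde a,a)=-\dv J(a)$. This proves the claim.

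\emph{Step 3: removal of the defect.} Suppose that $N=\id+\epsilon^jR$, where $j\geq1$ and $R$ is a local map. Then $F=\id-\frac12\epsilon^jR$ is a globally defined local map. For variations at fixed $S$ supported in a chart,
\begin{align}
F^*\beta&=\epsilon\Imm\big\langle w+\tfrac12\epsilon^jR,\ \delta w-\tfrac12\epsilon^j\delta R\big\rangle+O(\epsilon^{2j+1})\nonumber\\
&=\Theta+\tfrac12\epsilon^{j+1}\,\delta\!\int\Imm(R(w),w)\,dx+O(\epsilon^{2j+1}).
\end{align}
The middle term vanishes, since its integrand is a total divergence by Step 2. So $F^{-1}\Psi$ satisfies (i), and its defect map is $\id+O(\epsilon^{2j})$. It differs from $\Psi$ only at orders $\epsilon^j$ and higher.

Start from $\Psi_0$ and repeat this correction with $j=1,2,4,\dots$. Each coefficient in each chart changes only finitely many times. The limit satisfies (i) and has $N=\id$, which is (ii).
\end{proof}

Step 3 is a formal Darboux argument in the spirit of Moser \cite{Moser}. Homogeneity in $\mu$ is what allows it to preserve $\theta$ itself while using only local operations. No topological obstruction arises.

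\section{All-orders KMW dynamics as a Hamiltonian system\label{dynamics}}

We first treat equations in Schr\"odinger form. Call $H$ \emph{admissible} if $H=H^*=\Pi H\Pi$ and its principal symbol is $E\pi$ for a real function $E$. Fix a Madelung transform $\Psi$, and define
\begin{align}\label{energy}
e_H(Z)=\langle\Psi(Z),H\Psi(Z)\rangle .
\end{align}
By (i), (B) and (C), this is a series of local functionals. Its coefficients are smooth in every chart, so caustics are not singular points for any of them.

In a chart, write the Weyl symbol of $T_cHT_c^*$ as $E+\epsilon h+O(\epsilon^2)$, and set
\begin{align}
H_1=f\,\big(h-A(X_E)\big)f^*,\qquad X_E=E_\xi\cdot\partial_x-E_x\cdot\partial_\xi .
\end{align}
For scalar waves with $f=1$, $H_1$ is the subprincipal symbol.

\begin{thm}\label{schrodinger}
Let $H_t$ be a smooth family of admissible operators, and put $e_t=e_{H_t}$. For a curve of states $Z_t$, the following are equivalent.
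\begin{enumerate}
\item[(a)] The curve is a critical point, with fixed endpoints, of $\int\big(\theta(\dot Z_t)+e_t(Z_t)\big)dt$.
\item[(b)] It satisfies Hamilton's equations, $\mathrm{i}_{\dot Z}\mathbf{d}\theta=\mathbf{d}e_t$.
\item[(c)] The wave $\psi_t=\Psi(Z_t)$ satisfies $i\epsilon\partial_t\psi=H_t\psi$.
\end{enumerate}
Each initial state over a compact $\Lambda$ has a unique evolution for as long as the rays from $\Lambda$ remain in $X$. For admissible $H$ and $H'$,
\begin{gather}
e_H=\int_{\mathcal{L}}\big(E(\iota)+\epsilon\,(u,H_1u)\big)\mu+O(\epsilon^2),\label{firstorder}\\
\{\!\{e_{H'},e_H\}\!\}=e_{[H',H]/i\epsilon},\label{bracket}
\end{gather}
where the Poisson bracket is the derivative of $e_{H'}$ along the Hamiltonian vector field of $e_H$.
\end{thm}
\begin{proof}
The first variation of the action is $\int(\mathbf{d}e_t-\mathrm{i}_{\dot Z}\mathbf{d}\theta)(\delta Z)\,dt$, so (a) and (b) are equivalent. By (ii),
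\begin{align}
(\mathrm{i}_{\dot Z}\mathbf{d}\theta-\mathbf{d}e_t)(\delta Z)&=2\epsilon\Imm\langle\dot\psi,\delta\psi\rangle-2\Ree\langle H_t\psi,\delta\psi\rangle\nonumber\\
&=2\Ree\langle i\epsilon\dot\psi-H_t\psi,\delta\psi\rangle .
\end{align}
By (i), $\delta\psi$ can be any compactly supported wave. Thus (b) and (c) are equivalent. Differentiating $\langle\psi,H'\psi\rangle$ along (c) gives Eq.\,(\ref{bracket}).

By (B), condition (c) consists in each chart of the equation $\partial_tS+E_t(x,dS)=0$ and a transport equation
\begin{align}
\big(\partial_t+v\cdot\partial+\tfrac12\dv v+ih\big)a=\epsilon\,\mathcal{R}a ,
\end{align}
where $\mathcal{R}$ is a series of differential operators. The first equation moves $\Lambda$ along the rays. Iteration along the rays solves the second, uniquely modulo $O(\epsilon^\infty)$. By uniqueness the solutions in different charts fit together. The density $(a,a)|dx|$ is transported up to $O(\epsilon)$, so the wave stays positive. Applying $\Psi^{-1}$ gives existence and uniqueness for states.

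For Eq.\,(\ref{firstorder}), write the local map in (i) as $a\mapsto a+\epsilon b+O(\epsilon^2)$. Apply (ii) to a variation with $\delta a=0$. Comparing terms of order $\epsilon$ with Eq.\,(\ref{thetachart}) gives
\begin{align}
2\Ree(a,b)=-\partial_l(a,A_{\xi_l}a).
\end{align}
By Eq.\,(\ref{action}), the density of $e_H$ is therefore, up to a divergence and $O(\epsilon^2)$,
\begin{align}
E(x,dS)(a,a)+\epsilon\Big[(a,ha)+v_j\Imm(a,\partial_ja)+(a,A_{\xi_l}a)(E_{x_l}+v_j\partial_j\partial_lS)\Big].
\end{align}
By Eq.\,(\ref{xi}), the density $E(\iota)\mu$ is, up to $O(\epsilon^2)$,
\begin{align}
E(x,dS)(a,a)+\epsilon v_j\Big[\Imm(a,\partial_ja)+\big(a,(A_{x_j}+A_{\xi_l}\partial_j\partial_lS)a\big)\Big].
\end{align}
The difference is $\epsilon\,(a,(h-A(X_E))a)$. Hence the variations of the two sides of Eq.\,(\ref{firstorder}) agree. Taking variations of $\mu$ shows that $H_1$ is independent of the chart. For compact $\mathcal{L}$ the values agree too, because both sides are homogeneous of degree one in $\mu$.
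\end{proof}

When $H_t$ is the microlocal form of a self-adjoint operator with a unitary propagator, $\Pi=1$, and $\mathcal{L}$ is compact, Duhamel's formula shows that $\Psi(Z_t)$ is within $O(\epsilon^\infty)$ of the true solution in $L^2$ on bounded time intervals.

We now return to Eq.\,(\ref{wave}). Let $\mathfrak{D}$ be a square matrix of semiclassical pseudodifferential operators on $Q\times\mathbb{R}$, Hermitian for the standard inner product. Its principal symbol is $D(z,t,U)$, where $z\in T^*Q$ and $U$ is the symbol of $\hat U=-i\epsilon\partial_t$. Let $E_t(z)$ be a smooth real function, defined for $z\in X$ and $t$ in an interval. We call
\begin{align}
\Sigma=\{U=-E_t(z)\}
\end{align}
a \emph{regular branch} if $\mathcal{K}=\ker D|_\Sigma$ has constant positive dimension and the Hermitian form $\rho=\partial D/\partial U$ is nondegenerate on $\mathcal{K}$.

A \emph{KMW on $\Sigma$} is a curve of waves whose phases satisfy $\partial_tS+E_t(x,dS)=0$. In other words, it is a Lagrangian distribution on spacetime whose Lagrangian submanifold lies in $\Sigma$. It has \emph{positive action} if $a^\dagger\rho\,a$ is locally bounded below by a positive constant. Waves of negative action are covered by replacing $\mathfrak{D}$ with $-\mathfrak{D}$.

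The next theorem is a version of the usual multicomponent reduction \cite{LF,WL,EW}. We include a proof because we need a time-independent projector and a reduced operator that is Hermitian to all orders.

\begin{thm}\label{reduction}
Given a regular branch, there are a time-independent projector $\Pi$, admissible operators $H_t$ with principal symbols $E_t\pi$, and operators $B_t=B_t\Pi$ on $X$ with the following properties. The principal symbol $B_0$ of $B_t$ is an isometry from $\mathcal{V}$ onto $(\mathcal{K},\rho)$. The map $w\mapsto B_tw$ is a bijection from the KMWs on $\Sigma$ that satisfy $\Pi w=w$ and $i\epsilon\partial_tw=H_tw$ to the KMWs on $\Sigma$ that satisfy Eq.\,(\ref{wave}).
\end{thm}
\begin{proof}
Fix a time $t_0$, and split $\mathcal{K}|_{t_0}$ into the positive and negative spectral subbundles of $\rho$. Place them in the two summands of $\mathbb{C}^k=\mathbb{C}^{k_0}\oplus\mathbb{C}^{k_0}$, where $k_0$ is the size of $\mathfrak{D}$ and the form is $\operatorname{diag}(1,-1)$. This defines $\mathcal{V}$ and $\pi$. Rescaling by $|\rho|^{-1/2}$, followed by parallel transport in $t$ for a connection preserving $\rho$, gives $B_0$. To obtain $\Pi$, start from a self-adjoint quantization of $\pi$ and iterate $\Pi\mapsto3\Pi^2-2\Pi^3$.

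Consider $K=\hat U\Pi+H_t$, where $H_t=\Pi H_t\Pi$ has principal symbol $E_t\pi$ but need not yet be self-adjoint. Near $\Sigma$, every operator $G=G\Pi$ can be divided by $K$. That is, $G=G'K+R$, where the symbol of $R$ is independent of $U$. To see this, write the principal symbol as its value on $\Sigma$ plus a multiple of $U+E_t$, subtract, and repeat at the next order. Taking adjoints gives division by $K^*$ on the left.

We first arrange that
\begin{align}\label{intertwine}
\mathfrak{D}B=CK
\end{align}
for some $C=C\Pi$. At leading order this holds because $DB_0$ vanishes on $\Sigma$, and it gives $C_0=\rho B_0$ on $\Sigma$. Suppose it holds up to $O(\epsilon^j)$, with $j\geq1$. Adding $\epsilon^jb$ to $B$ and $\epsilon^jh$ to $H_t$ changes the leading error on $\Sigma$ by $Db-\rho B_0h$. Since $\operatorname{ran}D=\mathcal{K}^\perp$ and $\rho$ is nondegenerate on $\mathcal{K}$,
\begin{align}\label{splitting}
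\mathbb{C}^{k_0}=\operatorname{ran}D\oplus\rho\mathcal{K}\qquad\text{on }\Sigma .
\end{align}
So the leading error can be canceled on $\Sigma$, and what remains of it can be absorbed in $C$. Induction gives Eq.\,(\ref{intertwine}).

Next divide $B^*C=K^*G+R$, with $G=\Pi G\Pi$ and $R=\Pi R\Pi$. The principal symbol of $R$ is $B_0^*\rho B_0=\pi$. Because $B^*\mathfrak{D}B=K^*GK+RK$ is self-adjoint,
\begin{align}
RK-K^*R^*=K^*(G^*-G)K .
\end{align}
At every order the symbol on the left is affine in $U$. The first nonzero symbol on the right would be divisible by $(U+E_t)^2$. Hence both sides vanish. It follows that $RK$ is self-adjoint and, from the coefficient of $\hat U$, that $R=R^*$. Define $R^{\pm1/2}$ on the range of $\Pi$ by the binomial series. Then
\begin{align}
R^{1/2}KR^{-1/2}=R^{-1/2}(RK)R^{-1/2}
\end{align}
is self-adjoint and again has the form $\hat U\Pi+H_t$. Take it as the new $K$, and multiply $B$ and $C$ on the right by $R^{-1/2}$. This preserves Eq.\,(\ref{intertwine}) and makes $H_t$ admissible.

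Finally, let $\Pi'_t$ be a projector with polarization bundle $\mathcal{K}^\perp$. On pairs $w=\Pi w$ and $w'=\Pi'_tw'$, consider the maps
\begin{align}
(w,w')\mapsto Bw+w',\qquad(w,w')\mapsto Cw+\mathfrak{D}w' .
\end{align}
Both have invertible principal symbols on $\Sigma$, the second by Eq.\,(\ref{splitting}). Thus every KMW on $\Sigma$ is uniquely of the form $Bw+w'$. Moreover, $\mathfrak{D}(Bw+w')=CKw+\mathfrak{D}w'$ vanishes if and only if $Kw=0$ and $w'=0$.
\end{proof}

Combining these results gives our main theorem.

\begin{thm}\label{main}
Let $\Sigma$ be a regular branch of a Hermitian system $\mathfrak{D}$. Take $\Pi$, $B_t$ and $H_t$ from Theorem \ref{reduction}, and $\Psi$ from Theorem \ref{madelung}. Then
\begin{align}
\psi_t=B_t\Psi(Z_t)
\end{align}
is a bijection from the solutions of
\begin{align}
\mathrm{i}_{\dot Z}\mathbf{d}\theta=\mathbf{d}e_t
\end{align}
to the KMWs on $\Sigma$ that have positive action and satisfy $\mathfrak{D}\psi=O(\epsilon^\infty)$. These solutions are the critical points of $\int(\theta(\dot Z)+e_t)\,dt$. The one-form $\theta$ is given by Eq.\,(\ref{theta}) to all orders and is independent of time. The Hamiltonian $e_t=e_{H_t}$ is a series of local functionals, smooth at caustics, that begins as in Eq.\,(\ref{firstorder}).
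\end{thm}
\begin{proof}
Since $B_0$ is an isometry, $B_tw$ has positive action exactly when $w$ is positive. Apply Theorem \ref{reduction} and then Theorem \ref{schrodinger}.
\end{proof}

For a scalar operator with $\rho>0$, we may take $\Pi=1$ and $B_0=\rho^{-1/2}$. Then $\mu$ is, at leading order, $\rho$ times the squared wave amplitude. With this substitution, $\theta$ becomes the time-dependent one-form of Ref.\,\cite{BQ}. The equations of motion found there are generated by the first term, $\int E_t\,\mu$, of our Hamiltonian.

\section{Higher-order terms in the Hamiltonian\label{corrections}}

In this section $Q=\mathbb{R}^n$, $k=1$, $\Pi=1$, and $H$ is the Weyl quantization of a real, $\epsilon$-independent symbol $E$. We use charts with $f=1$. Allowing $S$ to depend on $\epsilon$, we can write $\Gamma_cZ=ae^{iS/\epsilon}$ with $a>0$. Then $\iota(\mathcal{L})$ is the graph of $dS$, $\mu=a^2|dx|$, and $\theta=\int\mu\,\delta S$. The Hamiltonian takes the form $e_H=\sum_j\epsilon^je_j$, where each $e_j$ is an $\epsilon$-independent functional of the submanifold and its density.

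We will need the next term in Eq.\,(\ref{action}). Expanding $S(x)-S(y)$ about the midpoint in the Weyl kernel shows that $e^{-iS/\epsilon}He^{iS/\epsilon}$ has Weyl symbol
\begin{align}
\Big(E-\tfrac{\epsilon^2}{24}\,\partial_{ijl}S\;E_{\xi_i\xi_j\xi_l}\Big)(x,\xi+dS)+O(\epsilon^4).
\end{align}
Taylor expansion in $\xi$ then gives the term $\epsilon^2P_Ea$, where
\begin{align}\label{PE}
P_Ea=-\tfrac12\partial_i(M^{ij}\partial_ja)-\tfrac18(\partial_{ij}M^{ij})\,a-\tfrac1{24}E_{\xi_i\xi_j\xi_l}\,(\partial_{ijl}S)\,a
\end{align}
and $M^{ij}(x)=E_{\xi_i\xi_j}(x,dS(x))$. For $E=|p|^2/2+V(q)$ and $x=q$, the quotient $P_Ea/a$ is the Bohm potential.

To avoid its singularities we let the chart follow the submanifold, as in metaplectic geometrical optics \cite{LD}. Call a chart \emph{adapted} at a point of the submanifold if $(q,p)\mapsto(x,\xi)$ is orthogonal as well as canonical, and $\partial_{ij}S=0$ at that point. Such a chart exists at every point and is unique up to an orthogonal change of $x$. Hence the formula
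\begin{align}\label{bohm}
\mathcal{B}_E=\frac{1}{a}\Big(P_Ea+\tfrac12E_{x_ix_j}\partial_{ij}a\Big),
\end{align}
evaluated at each point in a chart adapted there, defines a smooth function on the whole submanifold.

\begin{thm}\label{second}
There is a Madelung transform such that, for every $E$ and every compact $\mathcal{L}$,
\begin{align}
e_H=\int_{\mathcal{L}}\big(E+\epsilon^2\mathcal{B}_E\big)\mu+O(\epsilon^3).
\end{align}
\end{thm}
\begin{proof}
Start with any Madelung transform. By (i), $T_c\Psi(Z)$ has modulus $a+O(\epsilon)$ and phase $S+\epsilon^2s_c+O(\epsilon^3)$, where $s_c$ is a function of finite jets of $dS$ and $a$. Along a solution, the real part of the Schr\"odinger equation gives
\begin{align}\label{HJ}
-\alpha(\dot Z)=-\partial_tS=E(x,dS)+\epsilon^2\Big(\frac{P_Ea}{a}+\dot s_c\Big)+O(\epsilon^3),
\end{align}
where $\dot s_c$ is the derivative along the rays. Let $s_*$ be the function whose value at each point is $s_c$ for a chart adapted there. It is well defined and local, and it is smooth because $s_c$ depends smoothly on $c$.

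Fix a point, a time, and a chart $c$ adapted at that point and time. Put $\mathsf{K}=E_{xx}$ there. Differentiating the Hamilton-Jacobi equation twice shows that, a time $\tau$ later along the ray, the slope of the tangent plane is $-\tau\mathsf{K}+O(\tau^2)$. The flow $R_\tau$ of
\begin{align}
g=\tfrac12(x\cdot\mathsf{K}x+\xi\cdot\mathsf{K}\xi)
\end{align}
is orthogonal and tilts the $x$-plane by the same amount. So the coordinates $(x,\xi)\circ R_{-\tau}$ are adapted at the later time, up to $O(\tau^2)$.

Passing to these coordinates changes $T_c\Psi(Z)$ by the Schr\"odinger evolution of $g$ for time $-\tau$. It changes $\Gamma_cZ$ by the corresponding classical evolution. The two phase equations differ by $\epsilon^2P_ga/a$, so $s_c$ increases by $\tau P_ga/a+O(\tau^2)$. Since $P_g=-\frac12\mathsf{K}_{ij}\partial_{ij}$, at the chosen point we get
\begin{align}
\dot s_c=\dot s_*+\tfrac12E_{x_ix_j}\,\partial_{ij}a/a .
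\end{align}
Along a solution, $\theta(\dot Z)=\Theta(\dot\psi)=-e_H$. Also, $\mu$ is transported along the rays at leading order. Integrating Eq.\,(\ref{HJ}) therefore gives
\begin{align}
e_H=\int_{\mathcal{L}}(E+\epsilon^2\mathcal{B}_E)\mu+\epsilon^2\{\!\{G,e_0\}\!\}+O(\epsilon^3),\qquad G=\int_{\mathcal{L}}s_*\mu .
\end{align}

The functional $G$ is local, independent of $E$, and homogeneous of degree one in $\mu$. Its Hamiltonian vector field $Y$ has components $\delta S=-\delta G/\delta\mu$ and $\delta\mu=\delta G/\delta S$. Euler's identity gives $\theta(Y)=-G$, so $L_Y\theta=\mathbf{d}G-\mathbf{d}G=0$. The Lie series $\exp(\epsilon^2Y)$ thus preserves $\theta$. Substituting $dS=\epsilon\Imm(dw/w)$ and $\mu=|w|^2|dx|$ expresses it in each chart as a local map $\id+O(\epsilon)$. Hence $\Psi\circ\exp(\epsilon^2Y)$ is a Madelung transform. Its Hamiltonian contains the additional term $\epsilon^2\{\!\{e_0,G\}\!\}$, which cancels the unwanted one.
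\end{proof}

As an example, take $n=1$ and $E=p^2/2$. Let $\gamma$ be the angle between the curve and the $q$-axis, let $\kappa$ be its curvature, and write $\mu=R^2d\ell$ with $\ell$ the arc length. Then
\begin{align}
\mathcal{B}_E=-\frac{\cos2\gamma}{2}\left(\frac{1}{R}\frac{d^2R}{d\ell^2}+\frac{\kappa^2}{2}\right).
\end{align}
This is the Bohm potential on a horizontal line, and it is finite at a caustic, where $\gamma=\pi/2$. As a check on Eq.\,(\ref{bohm}), let $I=(q^2+p^2)/2$. Then $\mathcal{B}_I=0$, while $\mathcal{B}_{I^2}=1/4$ on a uniformly weighted circle about the origin. This agrees with the exact identity $\Op(I^2)=\Op(I)^2+\epsilon^2/4$.

In Madelung's original variables, the Hamiltonian of every operator $-\frac12\epsilon^2\Delta+V$ stops at order $\epsilon^2$. One might hope for a transform that keeps this property through caustics, or that at least gives a convergent series. The last theorem rules out both.

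\begin{thm}\label{diverge}
Let $n=1$. There are a potential $V\in C_c^\infty(\mathbb{R})$ and a family of states $Z_m$, $m=2,4,6,\dots$, whose submanifolds and densities are relatively compact in $C^\infty_{\mathrm{loc}}$, such that the following holds for every Madelung transform.
\begin{enumerate}
\item[(a)] For $H=-\frac12\epsilon^2\partial_q^2$, the functional $e_2$ is nonzero.
\item[(b)] For $H=V(q)$, we have $|\delta e_m/\delta\mu|=m!$ at a fixed point of $\mathcal{L}$ in the state $Z_m$.
\end{enumerate}
Consequently, for at least one of the operators $-\frac12\epsilon^2\partial_q^2$ and $-\frac12\epsilon^2\partial_q^2+V$, the series $\sum_j\epsilon^j\,\delta e_j/\delta\mu$ does not terminate, and for no $\epsilon>0$ does it converge uniformly on compact sets of states.
\end{thm}
\begin{proof}
Suppose that in some chart the symbol of $H$ is $c\,(\xi-\xi_0)^m$ near the line $\xi=\xi_0$, with $m$ even. Take $S=\xi_0x$, and let $a>0$ be independent of $\epsilon$. On amplitudes, $H$ acts as $c\,(-i\epsilon\partial_x)^m$. By (i), a real variation $\delta a$ gives
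\begin{align}
\delta e_H=2\Ree\langle H\Psi,\delta\Psi\rangle=2c\,(-1)^{m/2}\epsilon^m\int a^{(m)}\,\delta a\,dx+O(\epsilon^{m+1}).
\end{align}
Since $\delta\mu=2a\,\delta a\,|dx|$, every Madelung transform has
\begin{align}\label{rigid}
\frac{\delta e_m}{\delta\mu}=c\,(-1)^{m/2}\,\frac{a^{(m)}}{a}
\end{align}
at this state. Taking $x=q$, $\xi_0=0$ and $m=2$ proves (a).

For (b), choose cutoffs $\chi_m$ with disjoint supports in $(0,1)$, with $\chi_m=1$ near $1/m$. Set
\begin{align}
V(q)=\sum_{m=2,4,\dots}c_m\,(q-1/m)^m\,\chi_m(q),
\end{align}
where the $c_m>0$ decrease fast enough to make $V$ smooth. By Borel's lemma there is a smooth $a>0$ with $a(0)=1$ and $a^{(m)}(0)=m!/c_m$ for all even $m\geq2$. Let $Z_m$ be the vertical line $q=1/m$ with density $a(p)^2|dp|$. Equation (\ref{rigid}), in the chart $(x,\xi)=(p,-q)$, gives (b) at $p=0$. The final statement follows because $e_H$ is linear in $H$.
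\end{proof}

The states used in (b) are perfect foci. They are exactly the kind of state that the original Madelung variables exclude.

\section{Discussion\label{discussion}}

We have shown that the Hamiltonian structure found in Ref.\,\cite{BQ} persists to all orders and extends to systems. Theorem \ref{madelung} identifies states with wave fields while preserving the canonical one-form. Theorem \ref{main} gives the variational principle and Hamilton's equations on any regular branch. Theorem \ref{second} supplies the first dispersive correction for scalar waves. Theorem \ref{diverge} shows that this correction cannot be transformed away, and that an asymptotic series is in general the most one can obtain.

It matters that $\Psi$ is fixed before the Hamiltonian is chosen. A single set of variables then represents all admissible observables, and Eq.\,(\ref{bracket}) converts their commutators into Poisson brackets to all orders. In particular, every admissible time-independent operator that commutes with $H_t$ gives a local conserved functional on $\mathcal{P}$.

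Our results have limits. They are statements modulo $O(\epsilon^\infty)$ on bounded time intervals, and we do not claim that a truncated Hamiltonian gives a well-posed initial-value problem at fixed $\epsilon$. The wave action density must not vanish. We also do not treat mode conversion, where the multiplicity of the branch changes.

Reference \cite{BQ} asks for integrators that preserve the KMW symplectic structure. Any time-stepping map of the pairs $(z,u)$ that preserves $\alpha$ and commutes with constant phase rotations also preserves Eqs.\,(\ref{constraint}) and (\ref{theta}). Since $\theta$ has no higher-order corrections, such a map remains symplectic for the all-orders theory. The dispersive terms involve derivatives along the submanifold, and finding a stable variational discretization of them, beginning with Eq.\,(\ref{bohm}), remains open.

\begin{thebibliography}{99}
\bibitem{Madelung} E. Madelung, Z. Phys. \textbf{40}, 322 (1927).
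\bibitem{BQ} J. W. Burby and H. Qin, ``Hamiltonian mechanics of generalized eikonal waves,'' arXiv:1405.1689.
\bibitem{Keller} J. B. Keller, Ann. Phys. \textbf{4}, 180 (1958).
\bibitem{MF} V. P. Maslov and M. V. Fedoriuk, \emph{Semi-Classical Approximation in Quantum Mechanics} (Reidel, Dordrecht, 1981).
\bibitem{Weinstein} A. Weinstein, Adv. Math. \textbf{82}, 133 (1990).
\bibitem{HV} S. Haller and C. Vizman, ``A dual pair for the contact group,'' arXiv:1909.11014.
\bibitem{Paoletti} R. Paoletti, ``Semiclassical almost isometry,'' arXiv:math/0606581.
\bibitem{Renesse} M.-K. von Renesse, Canad. Math. Bull. \textbf{55}, 858 (2012).
\bibitem{KMM} B. Khesin, G. Misio\l ek, and K. Modin, Arch. Ration. Mech. Anal. \textbf{234}, 549 (2019).
\bibitem{KM} B. Khesin and K. Modin, ``Madelung hydrodynamics and Poisson geometry of wave functions,'' arXiv:2607.01024.
\bibitem{BR} J. W. Burby and D. E. Ruiz, ``Variational nonlinear WKB in the Eulerian frame,'' arXiv:1902.04221.
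\bibitem{Takabayasi} T. Takabayasi, Prog. Theor. Phys. \textbf{14}, 283 (1955).
\bibitem{RD} D. E. Ruiz and I. Y. Dodin, ``Extending geometrical optics: A Lagrangian theory for vector waves,'' arXiv:1612.06184.
\bibitem{LF} R. G. Littlejohn and W. G. Flynn, Phys. Rev. A \textbf{44}, 5239 (1991).
\bibitem{WL} S. Weigert and R. G. Littlejohn, Phys. Rev. A \textbf{47}, 3506 (1993).
\bibitem{EW} C. Emmrich and A. Weinstein, Commun. Math. Phys. \textbf{176}, 701 (1996).
\bibitem{Duistermaat} J. J. Duistermaat, Commun. Pure Appl. Math. \textbf{27}, 207 (1974).
\bibitem{Zworski} M. Zworski, \emph{Semiclassical Analysis} (American Mathematical Society, Providence, 2012).
\bibitem{VuNgoc} S. V\~u Ng\d{o}c, ``WKB for semiclassical operators: How to fly over caustics (and more),'' arXiv:2603.25601.
\bibitem{Moser} J. Moser, Trans. Amer. Math. Soc. \textbf{120}, 286 (1965).
\bibitem{LD} N. A. Lopez and I. Y. Dodin, New J. Phys. \textbf{22}, 083078 (2020).
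\end{thebibliography}

\end{document}
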